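\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{Structured polynomial and rational matrices with\\ prescribed eigenstructure and column space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baraga\~na, Dopico, Marcaida and Roca proved that one majorization governs the relation between the invariant rational functions of a matrix and the minimal indices of its column and row spaces. They asked what replaces it for symmetric, skew-symmetric, Hermitian, alternating and palindromic matrices. We answer this question for all five structures over the complex numbers, with no restriction on the degree, the rank or the multiplicities. Real symmetric matrices are also covered. For skew-symmetric matrices the majorization is still enough. For $T$-alternating and $T$-palindromic matrices it must be completed by an explicit parity rule. For symmetric and Hermitian matrices it is replaced by a combinatorial criterion, which involves an involution and chains of interlacing lists and allows the sign characteristic to be prescribed. In these last two cases the existence problem is strongly NP-hard, so no efficiently testable criterion exists unless $\mathrm P=\mathrm{NP}$. The minimal indices of the null spaces can be prescribed in all the existence theorems.
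\end{abstract}

{\small\bf AMS classification codes (2020).} {\small 15A18, 15A21, 15A29, 15A54, 15B57, 68Q17}

\section{Introduction}

The polynomial and rational matrices of mechanics and control usually have a symmetry: they are symmetric, skew-symmetric, Hermitian, alternating or palindromic \cite{GLR,good}. A symmetry restricts the invariants of a matrix, and the inverse problem asks for all the restrictions.

The invariants are of two kinds. The local ones are the invariant rational functions, finite and at infinity. The global ones are the minimal indices of the four fundamental subspaces. The local invariants and the minimal indices of the two null spaces make up the \emph{complete eigenstructure}. In the absence of symmetry, it is constrained only by the index sum theorem \cite{ADHM,DDV}. Baraga\~na, Dopico, Marcaida and Roca \cite{BDMR} added the minimal indices of the column and row spaces. They showed that, over an algebraically closed field, the index sum must then be strengthened to a majorization. In \cite[Section 7]{BDMR} they posed the corresponding problem for the five structures above.

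The Smith forms of structured matrices were studied in \cite{DS,alt,pal,skew}. Existence theorems with prescribed degree have been published for classes of regular $T$-alternating and $T$-palindromic matrices \cite{BM}, for quadratic palindromic matrices \cite{DDMP,PM}, for symmetric matrices with simple eigenvalues \cite[Theorem 4.1]{DDD}, and for skew-symmetric matrices \cite{Dm}. These theorems concern the eigenstructure, and leave the column space free. The interaction of the column space with the symmetry is the subject of this paper. For each structure we solve two problems:
\begin{itemize}
\item[(P1)] decide whether there is a structured matrix with given local invariants and given column space;
\item[(P2)] decide whether there is a structured matrix with given local invariants and given minimal indices of the four fundamental subspaces.
\end{itemize}

The answers are of three different types. For skew-symmetric matrices, the majorization of \cite{BDMR} and the known pairing of the multiplicities suffice (Theorem \ref{thm:skew}); this case follows quickly from \cite{BDMR}. For $T$-alternating and $T$-palindromic matrices there is one more obstruction, which couples the two points fixed by the symmetry (Theorem \ref{thm:alt}). For symmetric and Hermitian matrices the answer is no longer a majorization. Theorem \ref{thm:main} gives a finite combinatorial criterion. It contains existential quantifiers, and Theorem \ref{thm:hard} shows that this reflects the problem: deciding existence is NP-complete for complex symmetric matrices, and NP-hard for real symmetric and Hermitian ones.

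Our method is to reduce the regular part of the matrix to monomial form by a triangular congruence over the field of rational functions. Such forms are known over any field of characteristic not two; see \cite{Sz}. We describe the orders of the monomial entries at each point, and assemble local solutions by partial fractions, as in the usual proof that vector bundles on the projective line split. The local step uses a structured form of the S\'a--Thompson interlacing theorem \cite{Sa,Th}, whose formulation is modelled on O'Meara's criterion for representations of quadratic lattices \cite{OM}.

Section \ref{sec:prel} fixes the terminology and Section \ref{sec:prob} states the problems. Section \ref{sec:fact} contains the factorizations and the passage from local to global. The problems are solved for polynomial matrices in Section \ref{sec:main}, and for rational matrices in Section \ref{sec:rat}. Section \ref{sec:concl} lists what remains open. The local interlacing lemma is proved in Appendix \ref{app}.

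\section{Preliminaries}\label{sec:prel}

The field $\FF$ has characteristic different from $2$. For a finite multiset or vector $D$ of numbers, $\#D$ is the number of entries, $|D|$ is their sum, and $\Sigma_j(D)$ is the sum of the $j$ smallest. The entries that are $\ge j$ form $D_{\ge j}$, and $D_{\le j}$ is defined likewise. The majorization $y\prec D$ means that $\Sigma_j(y)\ge\Sigma_j(D)$ for all $j$, with equality for $j=\#y=\#D$. For a vector $a$ and a set $I$ of indices, $a(I)=\sum_{i\in I}a_i$.

\subsection{Structures and points}

Let $f\mapsto f^*$ be an involution of $\FF(s)$. The matrix $A^*$ is obtained by transposing $A$ and applying the involution to each entry. We call $A$ \emph{structured} if $A^*=\varepsilon A$, in one of four cases:
\begin{itemize}
\item[(S)] \emph{symmetric}: $\FF$ is algebraically closed, $f^*=f$, $\varepsilon=1$;
\item[(R)] \emph{real symmetric}: $\FF=\RR$, $f^*=f$, $\varepsilon=1$;
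\item[(H)] \emph{Hermitian}: $\FF=\CC$, the involution conjugates the coefficients, $\varepsilon=1$;
\item[(A)] \emph{$T$-alternating}: $\FF$ is algebraically closed, $f^*(s)=f(-s)$, $\varepsilon=\pm1$.
\end{itemize}
The other structures are treated in Remark \ref{rem:mobius} and Theorem \ref{thm:skew}.

A \emph{point} is an element $x$ of $\overline\FF\cup\{\infty\}$. We put $x^*=x$ in (S), $x^*=\bar x$ in (R) and (H), and $x^*=-x$ in (A). There are four kinds of points:
\begin{itemize}
\item \emph{real}: the points of $\RR\cup\{\infty\}$ in (R) and (H);
\item \emph{orthogonal}: all points in (S), and the nonreal points in (R);
\item \emph{special}: $0$ and $\infty$ in (A);
\item \emph{free}: the remaining points in (H) and (A).
\end{itemize}
The local parameter at $x$ is $t=s-x$, or $t=1/s$ if $x=\infty$. We write $\OO=\OO_x$ for the ring of power series in $t$. The coefficients are real at the real points of (R), and lie in $\overline\FF$ otherwise. The order of a Laurent series is denoted by $\ord$.

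Fix an integer $d$, the grade. For a rational matrix $A$ put $A_x=A$ if $x$ is finite, and $A_\infty=s^{-d}A$. If $A$ is structured and $x$ is not free, then $A_x^*=\varepsilon_xA_x$. Here $\varepsilon_x=\varepsilon$, except that $\varepsilon_\infty=(-1)^d\varepsilon$ in (A). At a special point write $\varepsilon_x=(-1)^{e_x}$ with $e_x\in\{0,1\}$. An integer is \emph{good} at $x$ if it has the parity of $e_x$, and \emph{bad} otherwise.

\subsection{Local matrices and their lists}

A \emph{local matrix} at a point $x$ that is not free is a nonsingular matrix $G$ of Laurent series with $G^*=\varepsilon_xG$. It is \emph{congruent} to $U^*GU$ for every $U$ invertible over $\OO$.

At a free point the symmetry relates two different points, and imposes nothing at $x$ alone. There a local matrix is any nonsingular matrix of Laurent series, and we use the following convention: \emph{in a local statement at a free point, a starred object is independent of the unstarred one and has the transposed shape}. In particular, congruence means equivalence.

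The \emph{list} of $G$ is the multiset of exponents in its Smith--McMillan form over $\OO$. Every $j\times j$ minor of a matrix with list $D$ has order at least $\Sigma_j(D)$. Elimination with pivots of least order gives the classical Jordan splitting (cf.\ \cite{Ja,OM}):
\begin{itemize}
\item At an orthogonal point, $G$ is congruent to $\diag(t^{\nu_i})$.
\item At a real point, $G$ is congruent to $\diag(\pm t^{\nu_i})$. These signs are attached to the entries and \emph{are part of the list}. The signs of the entries equal to $j$ are well defined, since they give the inertia modulo $t$ of $t^{-j}G$ on the module of vectors $v$ over $\OO$ with $Gv\equiv0\pmod{t^j}$.
\item At a special point, $G$ is congruent to a direct sum of blocks $t^\nu$ with $\nu$ good and blocks $\sm{0&t^\nu\\-t^\nu&0}$ with $\nu$ bad. Accordingly, \emph{in a list at a special point every bad integer is required to have even multiplicity}.
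\end{itemize}
Thus every list occurs, and local matrices with the same list are congruent. We shall also use the following fact.
\begin{equation}\label{eq:pert}
\parbox{0.85\textwidth}{If the list of $G$ has no entry greater than $j$, and $Z=\varepsilon_xZ^*$ has entries in $t^{j+1}\OO$, then $G+Z$ is congruent to $G$.}
\end{equation}
Indeed $G^{-1}Z\equiv0\pmod t$, and the binomial series $U=(I+G^{-1}Z)^{1/2}$ satisfies $U^*GU=GU^2=G+Z$. At a free point, $G+Z=G(I+G^{-1}Z)$ suffices.

If $A$ is structured, then $A_x$ is congruent to $G\oplus0$ for a local matrix $G$, and the list of $G$ is the \emph{list of $A$ at $x$}. For a polynomial matrix of grade $d$ it consists of the partial multiplicities at $x$. At a real point, the signs of the positive entries form the sign characteristic \cite{GLR,MNTX}, up to the normalization at infinity. The signs of the zero entries give the inertia of $A_x$ at $t=0$.

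For a list $D$ at a real point, let $w(D)=(w_0,w_1)$, where $w_0$ and $w_1$ are the sums of the signs of the even and of the odd entries. At an orthogonal point, $w_0$ and $w_1$ are the numbers of even and odd entries modulo $2$. At the other points $w=0$. Put $\|w\|=|w_0|+|w_1|$, a residue modulo $2$ being counted as $0$ or $1$. The vector $w$ is additive under direct sums. It is also invariant under congruence over the field of Laurent series. At a real point it encodes the signatures for the two orderings of $\RR((t))$, and at an orthogonal point it encodes the parities of the size and of $\ord\det G$.

\subsection{Interlacing, involutions and patterns}

For two lists at the same point we write $C\trianglelefteq D$ if
\[
\|w(D)-w(C)\|\le\min\{\delta,2-\delta\},\qquad\text{where }\delta=\#D-\#C .
\]
\begin{definition}
The list $D'$ \emph{interlaces} $D$ if $D'_{\ge j}\trianglelefteq D_{\ge j}$ for every integer $j$.
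\end{definition}
At free and special points this says only that $0\le\#D_{\ge j}-\#D'_{\ge j}\le2$. At orthogonal and real points, deleting one entry of $D$ gives a list that interlaces $D$. So does deleting two entries of equal parity, with opposite signs if the point is real.

Let $\pi$ be an involution of $\{1,\dots,r\}$, possibly the identity. Let $c_1,\dots,c_p$ be its cycles, viewed as sets of one or two indices and numbered by increasing least element. We order them partially by
\[
c<c'\iff \min c<\min c'\ \text{ and }\ \max c<\max c' .
\]
An \emph{ideal} of $\pi$ is a union of cycles that contains, with each of its cycles, all the smaller ones. For instance, every $c_1\cup\dots\cup c_i$ is an ideal.

\begin{definition}
A \emph{$\pi$-pattern} for a list $D$ with $r$ entries is a sequence of lists $D=D^0,D^1,\dots,D^p=\emptyset$ such that $D^i$ interlaces $D^{i-1}$ and has $\#c_i$ fewer entries. Negative entries are allowed. The \emph{weight} of $c_i$ is
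\[
y(c_i)=|D^{i-1}|-|D^i| ,
\]
and $y(I)$ is the sum of the weights of the cycles in $I$. At a real point, if $\#c_i=1$, the vector $w(D^{i-1})-w(D^i)$ has a single nonzero coordinate $\sigma(c_i)=\pm1$, the \emph{sign} of $c_i$.
\end{definition}

Let $x_1<\dots<x_q$ and $\infty$ be real points, carrying integers $y_1,\dots,y_q,y_\infty$ and signs $\sigma_1,\dots,\sigma_q,\sigma_\infty$. We call these data \emph{coherent} if, with $\sigma_0=(-1)^{d+y_\infty}\sigma_\infty$,
\begin{equation}\label{eq:coh}
\sigma_{j-1}=(-1)^{y_j}\sigma_j\quad(1\le j\le q),\qquad \sigma_q=\sigma_\infty .
\end{equation}
To see the meaning, let $0\ne m\in\RR(s)$ have all its real zeros and poles among the $x_j$, and let $e\equiv d\pmod 2$. Then the orders and leading signs of $m$ at the $x_j$, and of $s^{-e}m$ at $\infty$, are coherent. Note that \eqref{eq:coh} implies $y_1+\dots+y_q+y_\infty\equiv d\pmod2$.

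\subsection{Minimal bases and the unstructured problem}

A polynomial $n\times r$ matrix $K$ with column degrees $k_1\ge\dots\ge k_r$ is a \emph{minimal basis} if $K$ has rank $r$ at each finite point and $K\diag(s^{-k_i})$ has rank $r$ at $\infty$. Every subspace of $\FF(s)^n$ has a minimal basis. The $k_i$ depend only on the subspace and are its \emph{minimal indices} \cite{Fo}.

\begin{theorem}[\cite{zigzag,Fo}]\label{thm:dual}
Nonnegative integers $k_1,\dots,k_r$ and $v_1,\dots,v_{n-r}$ are the minimal indices of a subspace of $\FF(s)^n$ and of its annihilator if and only if $\sum k_i=\sum v_i$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.2]{BDMR}}]\label{thm:BDMR}
Let $\FF$ be algebraically closed. Let two rational subspaces have minimal indices $k_1\ge\dots\ge k_r$ and $\ell_1\ge\dots\ge\ell_r$. At each point $x$ let integers $\nu_{x,1}\le\dots\le\nu_{x,r}$ be given, all zero for almost all $x$. There is a rational matrix $A$ with these column and row spaces, and with these exponents for every $A_x$, if and only if
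$(d-k_{r+1-i}-\ell_i)_i\prec(\sum_x\nu_{x,i})_i$.
\end{theorem}

\section{Statement of the problems for polynomial matrices}\label{sec:prob}

Fix $1\le r\le n$ and $d\ge0$. \emph{Spectral data} consist of a finite set $\Lambda=\Lambda^*$ of points containing $\infty$, and of lists
\[
D_x=(\nu_{x,1}\le\dots\le\nu_{x,r}),\qquad x\in\Lambda,
\]
of nonnegative integers with $D_{x^*}=D_x$. A structured matrix of rank $r$ \emph{has} these data if its list at $x\in\Lambda$ is $D_x$ and its other lists consist of zeros. Such a matrix is a polynomial of degree at most $d$. The degree is exactly $d$ if and only if $\nu_{\infty,1}=0$.

\begin{problem}\label{p1}
Given spectral data and a minimal basis $K\in\FF[s]^{n\times r}$ with column degrees $k_1\ge\dots\ge k_r$, decide whether some structured $n\times n$ matrix has these data and the same column space as $K$.
\end{problem}

The involution maps the column space of a structured matrix to its row space, and exchanges the two null spaces. It preserves degrees, so the four sequences of minimal indices are equal in pairs.

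\begin{problem}\label{p2}
Given spectral data and nonnegative integers $k_1\ge\dots\ge k_r$ and $v_1,\dots,v_{n-r}$, decide whether some structured $n\times n$ matrix has these data, column and row spaces with minimal indices $k_i$, and null spaces with minimal indices $v_i$.
\end{problem}

Throughout we write
\[
a_i=\tfrac d2-k_i,\qquad \nu_i=\sum_{x\in\Lambda}\nu_{x,i},\qquad S(j)=\nu_1+\dots+\nu_j .
\]
Both $a$ and $\nu$ are nondecreasing. The number $\nu_i$ is the degree of the $i$-th invariant factor plus the $i$-th partial multiplicity of $\infty$. The condition of Theorem \ref{thm:BDMR} reads
\begin{equation}\label{eq:maj}
(a_1+a_r,\ a_2+a_{r-1},\ \dots,\ a_r+a_1)\prec(\nu_1,\dots,\nu_r).
\end{equation}

\begin{rem}\label{rem:mobius}
A matrix is $T$-palindromic, $s^dA(1/s)=\varepsilon A(s)^T$, if and only if
$B(s)=(1-s)^dA\bigl(\frac{1+s}{1-s}\bigr)$ satisfies $B(-s)^T=\varepsilon B(s)$. This substitution preserves the minimal indices of subspaces and moves the partial multiplicities to the corresponding points \cite{mobius}. So $T$-palindromic matrices fall under (A), with special points $\pm1$. Over $\CC$, the palindromic and alternating structures defined by conjugate transposition fall under (H). One uses the same substitution, then $s\mapsto\mathrm is$, and multiplication by $\mathrm i$ if $\varepsilon=-1$.
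\end{rem}

\section{Factorizations of structured matrices and a reformulation of Problem \ref{p1}}\label{sec:fact}

We first remove the singular part, adapting the reduction in \cite[Section 4]{BDMR}. Let $\Delta=\diag(s^{k_1},\dots,s^{k_r})$. The $r\times r$ rational matrices $E$ and $M$ below are localized by the rule
\[
E_x=E\quad(x\ne\infty),\qquad E_\infty=s^{-d}\Delta E\Delta^* .
\]
The $(i,j)$ entry of $E_\infty$ has order $a_i+a_j-\deg E_{ij}$. Hence every nonzero principal minor satisfies
\begin{equation}\label{eq:deg}
\sum_x\ord\det E_x[I,I]=2a(I).
\end{equation}

\begin{theorem}\label{thm:reform}
Problem \ref{p1} has a solution if and only if there is a nonsingular structured $E\in\FF(s)^{r\times r}$ such that $E_x$ has list $D_x$ for $x\in\Lambda$ and is invertible over $\OO_x$ for $x\notin\Lambda$.
\end{theorem}

\begin{proof}
Let $K^+$ be a left inverse of $K$. If $A$ is structured and has the column space of $K$, then $A=KK^+A=A(KK^+)^*$. So $A=KEK^*$, where $E=K^+A(K^+)^*$ is structured and nonsingular. Conversely, every such $KEK^*$ is structured and has the column space of $K$. At a finite point $K$ extends to a matrix invertible over $\OO_x$, and at infinity $K\Delta^{-1}$ does. Therefore $A_x$ is congruent to $E_x\oplus0$ for all $x$.
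\end{proof}

A structured or local matrix has \emph{type $\pi$} if it can be written $N^*MN$, where $N$ is upper triangular with unit diagonal and the nonzero entries of $M$ are exactly $m_i=M_{i,\pi(i)}$, $1\le i\le r$. The entries of $N$ are arbitrary rational functions or Laurent series. We call the $m_i$ \emph{pivots} and put $m_I=\prod_{i\in I}m_i$.

\begin{lemma}\label{lem:bruhat}
Every nonsingular structured matrix has type $\pi$ for some involution $\pi$. If $G$ has type $\pi$ and $I$ is an ideal of $\pi$, then $\det G[I,I]=\pm m_I$.
\end{lemma}

\begin{proof}
We perform column operations, each with the matching row operation. Let the first nonzero entry of row $1$ be in column $l$. Use column $l$ to clear the rest of row $1$. If $l>1$, use column $1$ next to clear the rest of row $l$; the diagonal entry can be cleared because $2\ne0$. Each operation adds a multiple of a column to a later one. The indices $1$ and $l$ have now split off, and induction gives the first claim.

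For sets of equal size, let $J\le I$ denote the componentwise order of their increasing enumerations. In the Cauchy--Binet expansion of $\det(N^*MN)[I,I]$, only sets $J$ with $J\le I$ and $\pi(J)\le I$ contribute, and $J=I$ contributes $\pm m_I$. Suppose that $J\ne I$. Let $i=\min(J\setminus I)$, and choose $j\in I\setminus J$ with $\pi(j)$ largest. From $J\le I$ we get $i<j$, and from $\pi(J)\le I=\pi(I)$ we get $\pi(i)<\pi(j)$. So the cycle of $i$ is smaller than that of $j$. This forces $i\in I$, a contradiction.
\end{proof}

If $E=N^*MN$, then $E_x=N_x^*M_xN_x$ at every point, where
\begin{equation}\label{eq:Nx}
N_x=N\quad(x\ne\infty),\qquad N_\infty=(\Delta^*)^{-1}N\Delta^* .
\end{equation}
The next lemma describes one elimination step at one point. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:step}
Let $G'$ be a local matrix with list $D'$, and let $D$ be a list at the same point.
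\begin{itemize}
\item[\rm(a)] Let $\#D=\#D'+1$. There is a local matrix with list $D$ whose $(1,1)$ entry is nonzero and has Schur complement $G'$ if and only if $D'$ interlaces $D$.
\item[\rm(b)] Let $\#D=\#D'+2$. There is a local matrix
$\sm{0&0&m\\0&G'&b\\ \varepsilon_xm^*&\varepsilon_xb^*&c}$ with list $D$ if and only if $D'$ interlaces $D$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:pattern}
Let $D$ be a list at a point $x$.
\begin{itemize}
\item[\rm(i)] If a local matrix of type $\pi$ with pivots $m_i$ has list $D$, then $D$ has a $\pi$-pattern with $y(I)\le\ord m_I$ for every ideal $I$. At a real point the pattern can be chosen so that, whenever $\pi(i)=i$, we have $y(\{i\})\equiv\ord m_i\pmod2$ and $\sigma(\{i\})$ is the leading sign of $m_i$.
\item[\rm(ii)] For every $\pi$-pattern for $D$ there is a local matrix of type $\pi$ with list $D$ and with $\ord m_c=y(c)$ for all cycles $c$. At a real point, $m_i$ has leading sign $\sigma(\{i\})$ whenever $\pi(i)=i$.
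\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the size. Let $l=\pi(1)$. Removing $c_1$ from an ideal of $\pi$ leaves an ideal of the restriction of $\pi$ to the other indices.

(i) If $l=1$, the Schur complement of the first entry has the remaining pivots. Apply Lemma \ref{lem:step}(a) and the induction hypothesis.

Let $l>1$, and let $u_1,\dots,u_r$ be the standard basis. The matrix $N^*MN$ is the Gram matrix of the lattice $L=N\OO^r$ for the form $M$. The vector $u_1\in L$ is isotropic, and $u_1^\perp$ is spanned by the $u_i$ with $i\neq l$. Put $L'=(L\cap u_1^\perp)/\OO u_1$. By Lemma \ref{lem:step}(b), the list $D^1$ of $L'$ interlaces $D$.

We view $L'$ as a lattice in the span of the $u_i$, $i\ne1,l$. It has an upper triangular basis, with diagonal entries $t^{\eta_i}$. A vector of $L$ in the span of $u_1,\dots,u_i$ has its $i$-th coordinate in $\OO$, so $\eta_i\ge0$. The first $l-1$ columns of $N$ lie in $u_1^\perp$, so $\eta_i=0$ for $i<l$. In this basis the Gram matrix of $L'$ has the restricted type, with pivots $\pm t^{\eta_i+\eta_{\pi(i)}}m_i$. Take the pattern for $D^1$ given by induction, and put $D$ in front of it. Comparing determinants, and using the induction hypothesis, we get
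\[
y(c_1)=\ord m_{c_1}-2\sum_i\eta_i,\qquad
y(I\setminus c_1)\le\ord m_{I\setminus c_1}+2\sum_{i\in I\setminus c_1}\eta_i .
\]
If $c_1\subseteq I$, add the two relations. Otherwise $I$ contains no index greater than $l$, because the cycle of such an index is greater than $c_1$. Then the last sum vanishes. In both cases $y(I)\le\ord m_I$. At a real point the pivots of the fixed indices have only been multiplied by even powers of $t$, which gives the last assertion. At a free point one makes the same construction in the left and in the right lattice, and reads $\eta_i+\eta_i'$ for $2\eta_i$.

(ii) Let $G'$ realize $D^1,\dots,D^p$, and apply Lemma \ref{lem:step}. If $l>1$, move the last row and column of the matrix in (b) to position $l$. Clearing $b$ and $c$ with the first row and column does not change $G'$. So in both cases the matrix has type $\pi$, and its pivots outside $c_1$ are those of $G'$. The order of $m_{c_1}$ is read from the determinant, and the sign from the additivity of $w$.
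\end{proof}

Local matrices of one type can be assembled as soon as their pivots can.

\begin{lemma}\label{lem:glue}
Let $X=X^*$ be a finite set of points containing $\infty$. For one point $x$ in each set $\{x,x^*\}\subseteq X$, let $G^{(x)}$ be a local matrix of type $\pi$. Let $y_x(c)=y_{x^*}(c)$ be the order of the product of its pivots in the cycle $c$. Assume that
\[
\sum_{x\in X}y_x(c)=2a(c)\quad\text{for every cycle }c .
\]
In {\rm(R)} and {\rm(H)} assume also that, for each fixed index of $\pi$, the orders and leading signs of its pivots at the real points are coherent. Then there is a structured $E$ such that $E_x$ is congruent to $G^{(x)}$ at the chosen points and is invertible over $\OO_x$ for $x\notin X$.
\end{lemma}

\begin{proof}
We first construct $M$. For $i\le\pi(i)$, let $m_i$ be a product of powers of the factors $s-x$, with $x\in X$ finite. Its order at a chosen point $x$ is that of the $i$-th pivot of $G^{(x)}$, and its order at $x^*$ is that of the $\pi(i)$-th pivot. If $i<\pi(i)$, put $m_{\pi(i)}=\varepsilon m_i^*$. If $i=\pi(i)$, then $m_i^*=\varepsilon m_i$ already holds; in (A) this is because the order at $0$ is good. By the hypothesis on the sums, the entries of $M_\infty$ have the required orders too. In (R) and (H), multiply the pivot of each fixed index by its prescribed sign at $\infty$. Coherence then gives it the prescribed sign at all the real points of $X$.

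Now $M_x$ and the monomial factor of $G^{(x)}$ differ by a diagonal congruence. For a fixed index at a point that is not free, this uses a self-adjoint square root of a self-adjoint unit, which exists because the signs agree. Diagonal matrices normalize the unit upper triangular ones. So $G^{(x)}$ is congruent to $P_x^*M_xP_x$, with $P_x$ unit upper triangular. At a free point the two triangular factors are independent, and we define $P_{x^*}$ by applying $*$ to the lower one. In (R) we take $P_{\bar x}=\overline{P_x}$. For $x\notin X$ put $P_x=I$.

It remains to find a unit upper triangular $N$ over $\FF(s)$ such that $P_x^{-1}N_x$ has entries in $\OO_x$ for all $x$, with $N_x$ as in \eqref{eq:Nx}. For $i<j$, the $(i,j)$ entry of $P_x^{-1}N_x$ is $(N_x)_{ij}$ plus terms that involve only the entries below it. We choose the entries of each column from the bottom up. At each step we must prescribe the principal parts of $N_{ij}$ at the finite points, almost all zero, and the principal part of $t^{k_i-k_j}N_{ij}$ at $\infty$. Since $k_i\ge k_j$, the last requirement is met by prescribing the principal part of $N_{ij}$ at $\infty$. A sum of partial fractions has all these principal parts, and it is real in (R). Then $E=N^*MN$ is as required.
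\end{proof}

\section{Solution to the problems for polynomial matrices}\label{sec:main}

We state all the results first. The longer proofs follow in Subsections \ref{ss1}--\ref{ss5}.

\begin{theorem}[Symmetric and Hermitian matrices]\label{thm:main}
In case {\rm(S)}, put $X=\Lambda$. Problem \ref{p1} has a solution if and only if there are an involution $\pi$ of $\{1,\dots,r\}$ and, for each $x\in X$, a $\pi$-pattern for $D_x$ with weights $y_x$, such that
\begin{equation}\label{eq:main}
\sum_{x\in X}y_x(I)\le\sum_{i\in I}(d-2k_i)\quad\text{for every ideal $I$ of $\pi$},
\end{equation}
with equality for $I=\{1,\dots,r\}$.

In cases {\rm(R)} and {\rm(H)} the same holds with the following changes:
\begin{itemize}
\item[\rm(i)] $X$ is obtained by adding finitely many real points to $\Lambda$, each with a list of $r$ zeros carrying any signs;
\item[\rm(ii)] conjugate points have the same pattern;
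\item[\rm(iii)] for each fixed index of $\pi$, its weights and signs at the real points of $X$ are coherent.
\end{itemize}
\end{theorem}

\begin{rem}\label{rem:finite}
\begin{enumerate}
\item The criterion is finite. By Lemmas \ref{lem:pattern}(ii) and \ref{lem:bruhat}, $y_x(I)$ is the order of a minor of a matrix over $\OO$. So \eqref{eq:main} gives $0\le y_x(I)\le rd$ for every ideal. This bounds the sums $|D^i|$ in each pattern, and no entry of $D^i$ exceeds the largest entry of $D^0$. The proof also shows that at most $r^2d$ points have to be added in (i).
\item The column space matters only through its minimal indices. The positions of the eigenvalues do not matter, apart from which ones are real and how those are ordered.
\item In (S), take $\pi$ to be the identity and delete the entries of each list in increasing order. This shows that $(2a_1,\dots,2a_r)\prec\nu$ is sufficient, while \eqref{eq:maj} is necessary.
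\end{enumerate}
\end{rem}

\begin{example}
Consider (S) with $n=r+1$ and only simple finite eigenvalues. Let $d=3$ and $(k_i)=(2,0)$, with two eigenvalues. Then $a=(-\frac12,\frac32)$, and \eqref{eq:maj} holds. The identity fails \eqref{eq:main} for $I=\{1\}$. The transposition has no pattern, because $w(0,1)\ne0$. So there is no symmetric solution.

Let now $d=4$ and $(k_i)=(3,1,0)$, with four eigenvalues, so that $a=(-1,1,2)$. The involution $(1\,2)$ succeeds, with the pattern $(0,0,1),(1),\emptyset$ at each eigenvalue. The involutions that fix $1$ fail for $I=\{1\}$. The order-reversing involution $(1\,3)$, which underlies \eqref{eq:maj}, fails for $I=\{2\}$: this ideal has odd weight at each of the four eigenvalues.
\end{example}

We turn to case (A). For $x=0,\infty$, let $\theta_x(j)\in\{0,1\}$ be the parity of the number of bad integers among $\nu_{x,1},\dots,\nu_{x,j}$. Then
\begin{equation}\label{eq:theta}
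\Sigma_j(D_x)\equiv je_x+\theta_x(j)\pmod2 .
\end{equation}
If $\theta_x(j)=1$, then $0<j<r$, and $\nu_{x,j}=\nu_{x,j+1}$ is bad. We call $j$ \emph{critical} if $\theta_0(j)=\theta_\infty(j)=1$. A set of indices is \emph{balanced} if it is invariant under $i\mapsto r+1-i$. Consider the condition
\begin{equation}\label{eq:strict}
\parbox{0.85\textwidth}{$2a(I)\ge S(\#I)$ for every balanced $I$, with equality if $\#I=r$ and with strict inequality if $\#I$ is critical.}
\end{equation}
Without the strictness this is equivalent to \eqref{eq:maj}, because $S$ is convex.

One more operation is needed in odd rank. Let $r$ be odd and $\mu=(r+1)/2$. Suppose that the value $a_\mu$ occurs at least twice in $a$, and that $\nu_j=\nu_{j+1}=2a_\mu$ for some $j$. Then $\nu_{x,j}=\nu_{x,j+1}$ for all $x$. The \emph{contraction} of the data is obtained by deleting two copies of $a_\mu$ from $a$, and the entries in positions $j,j+1$ from every list. It does not depend on the choice of $j$.

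\begin{theorem}[$T$-alternating and $T$-palindromic matrices]\label{thm:alt}
In case {\rm(A)} with $r$ even, Problem \ref{p1} has a solution if and only if \eqref{eq:strict} holds. With $r$ odd, it has a solution if and only if \eqref{eq:strict} holds for the given data or for one of their successive contractions.
\end{theorem}

\begin{example}
Let $\varepsilon=1$, $n=r+1$ and $\Lambda=\{0,\infty\}$. Take $d=6$, $(k_i)=(3,3,2,0)$ and $D_0=D_\infty=(0,1,1,2)$. Then \eqref{eq:maj} holds. But $2$ is critical and $2a(\{2,3\})=2=S(2)$, so there is no solution.

For $d=2$, $(k_i)=(1,0,0)$ and $D_0=D_\infty=(0,1,1)$, condition \eqref{eq:strict} fails for $I=\{1,3\}$ and holds after one contraction. A solution is given by $E=1\oplus\sm{0&s\\-s&0}$.
\end{example}

For skew-symmetric matrices the lists are plain multisets, and the usual doubling construction (cf.\ \cite{Dm}) is enough.

\begin{theorem}[Skew-symmetric matrices]\label{thm:skew}
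Let $\FF$ be algebraically closed. Problem \ref{p1} has a solution with $A^T=-A$ if and only if every integer has even multiplicity in every $D_x$ and \eqref{eq:maj} holds.
\end{theorem}

\begin{proof}
The conditions are necessary by \cite{skew} and Theorem \ref{thm:BDMR}. Conversely, write $K=[K_1\ K_2]$, where each block is a minimal basis with $r/2$ columns. Halve the multiplicities in all the lists, and on both sides of \eqref{eq:maj}. By Theorem \ref{thm:BDMR}, some matrix $K_1BK_2^T$ has the halved lists. The localization argument in Theorem \ref{thm:reform} shows that $K\sm{0&B\\-B^T&0}K^T$ has the lists $D_x$.
\end{proof}

\begin{theorem}[Four sequences of minimal indices]\label{thm:four}
For each of the structures above, Problem \ref{p2} has a solution if and only if $\sum k_i=\sum v_i$ and the condition in the corresponding Theorem \ref{thm:main}, \ref{thm:alt} or \ref{thm:skew} holds.
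\end{theorem}

\begin{proof}
The left null space is the annihilator of the column space. By Theorem \ref{thm:dual}, a suitable column space exists exactly when the two sums agree. The three criteria depend on that space only through the $k_i$.
\end{proof}

The criteria in Theorems \ref{thm:alt} and \ref{thm:skew} can be tested in polynomial time: for each size, only the balanced set with least $a(I)$ matters. The other cases are different.

\begin{theorem}\label{thm:hard}
Let the input consist of $d$, the indices $k_1,\dots,k_r$, and the partial multiplicities at $\infty$ and at finitely many integer points, all written in unary. Let $n=r+1$. Deciding whether a complex symmetric polynomial matrix has these data is NP-complete. For real symmetric and for Hermitian matrices, with the signs left free, the problem is NP-hard.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}: necessity of the conditions}\label{ss1}

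Take $E$ from Theorem \ref{thm:reform}, and write $E=N^*MN$, of type $\pi$. In (R) and (H), add to $\Lambda$ the real zeros and poles of the pivots of the fixed indices; this gives $X$. By Lemma \ref{lem:bruhat}, each such pivot is, up to sign, a quotient of principal minors on ideals $c_1\cup\dots\cup c_i$. There are at most $r$ of these minors, and they are polynomials of degree at most $rd$. This gives the bound in Remark \ref{rem:finite}.

Apply Lemma \ref{lem:pattern}(i) to $E_x$ for $x\in X$, using one pattern for each conjugate pair. Outside $X$ the minors of $E_x$ have nonnegative order. So, for an ideal $I$, Lemma \ref{lem:bruhat} and \eqref{eq:deg} give
\[
\sum_{x\in X}y_x(I)\le\sum_{x\in X}\ord\det E_x[I,I]\le2a(I).
\]
Both inequalities are equalities for $I=\{1,\dots,r\}$. Finally, let $\pi(i)=i$ in (R) or (H). The signs of $\{i\}$ and the parities of its weights are those of the real function $m_i$, or of $s^{-2a_i}m_i$ at $\infty$. Hence they are coherent. \qed

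\subsection{Proof of Theorem \ref{thm:main}: sufficiency of the conditions}\label{ss2}

Realize the patterns by Lemma \ref{lem:pattern}(ii). To apply Lemma \ref{lem:glue} we must make up the differences
\[
z(c)=2a(c)-\sum_{x\in X}y_x(c).
\]
We do so at new points, with matrices that are invertible over $\OO$ although their pivots are not. By \eqref{eq:main}, $z$ has nonnegative sum on each ideal and total sum zero. For cycles $c<c'$, let $\tau_{c,c'}$ be the vector with entry $1$ at $c$, entry $-1$ at $c'$, and zeros elsewhere.

\emph{Step 1: parity.} If $\#c=2$, then $z(c)$ is even. Indeed, at a real or orthogonal point the corresponding step of the pattern preserves $w$, so it has even weight; and the free points come in pairs. In (R) and (H), $z(\{i\})$ is even too. The nonreal points come in pairs, and by coherence the real points contribute $d\equiv 2a_i$ modulo $2$.

In (S), let $i_1<\dots<i_{2q}$ be the fixed indices at which $z$ is odd. Subtract $\tau_{\{i_{2j-1}\},\{i_{2j}\}}$ from $z$ for $1\le j\le q$. The fixed indices in an ideal $I$ form an initial segment of all the fixed indices. So $z(I)$ drops by $1$ if it was odd, and is unchanged otherwise. In every case we are left with an even vector $2z'$ that is nonnegative on ideals and has sum zero.

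\emph{Step 2: decomposition.} Regard the positive and negative entries of $z'$ as collections of units. For any set of negative units, the ideal generated by their cycles contains at least as many positive units. By Hall's marriage theorem, the negative units can be matched bijectively with positive units on smaller cycles. Thus $z'$ is a sum of vectors $\tau_{c,c'}$.

\emph{Step 3: realization.} For each term we choose a new finite point and a local matrix of type $\pi$, invertible over $\OO$. On the indices outside $c\cup c'$ it is monomial with entries $\pm1$. On $c\cup c'$ it is the following direct summand.
\begin{itemize}
\item If $\#c=\#c'=1$, take $\sm{t&1\\1&0}$, with pivots $t$ and $-1/t$. In (S) this contributes $\tau_{c,c'}$, and we use as many points as needed. In (R) and (H) we place it at a nonreal point, and the conjugate pair contributes $2\tau_{c,c'}$.
\item If $(\#c,\#c')$ is $(2,1)$ or $(1,2)$, take respectively
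\[
\begin{bmatrix}0&t&1\\t&g&0\\1&0&0\end{bmatrix}\quad\text{or}\quad
\begin{bmatrix}gt^2&gt&1\\gt&g&0\\1&0&0\end{bmatrix},\qquad g=\pm1 .
\]
Both have determinant $-g$. The pivots are $t,t,gt^{-2}$ and $gt^2,-t^{-1},-t^{-1}$.
\item If $c=\{i<i'\}$ and $c'=\{j<j'\}$, put $\sm{t&1\\1&0}$ in rows $i,j$ and columns $i',j'$, its transpose in the symmetric position, and zeros elsewhere. Since $i<j$ and $i'<j'$, the triangular factorization of this block shows that the type is correct. The pivots are $t$ on $c$ and $-1/t$ on $c'$.
\end{itemize}
The matrices in the last two items contribute $2\tau_{c,c'}$. In (R) and (H) we place them at real points. There the pivots of all the fixed indices have even order and arbitrary signs, so coherence can be maintained. Lemma \ref{lem:glue} and Theorem \ref{thm:reform} complete the proof. \qed

\subsection{Proof of Theorem \ref{thm:alt}: necessity of the conditions}\label{ss3}

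Let $E$ be as in Theorem \ref{thm:reform}, of type $\pi$, and put $h_i=a_i+a_{\pi(i)}$. At a special point, a nonzero principal minor $f$ of size $j$ satisfies $f^*=\varepsilon_x^jf$, so $\ord f\equiv je_x\pmod 2$. By \eqref{eq:theta}, $\ord f\ge\Sigma_j(D_x)+\theta_x(j)$. The function $h$ is constant on cycles and nondecreasing along their partial order. Lemma \ref{lem:bruhat} and \eqref{eq:deg} therefore give the following property of the data.
\begin{itemize}
\item[(C)] The cycles of some involution $\pi$ can be arranged by nondecreasing $h$ so that every initial union $I$ satisfies $h(I)\ge S(\#I)+\theta_0(\#I)+\theta_\infty(\#I)$, with equality if $\#I=r$.
\end{itemize}
Assume that (C) holds and \eqref{eq:strict} fails. We show that $r$ is odd, that the contraction is defined, and that it satisfies (C). Induction on $r$ then proves the necessity.

Put $h^0_i=a_i+a_{r+1-i}$. For every permutation $\rho$ we have $h^0\prec(a_i+a_{\rho(i)})_i$ \cite[Chapter 6.A]{MOA}. Also $h\prec\nu$, by (C) and the convexity of $S$. So only the strictness in \eqref{eq:strict} can fail. There is thus a balanced set $I_0$, of critical size $j$, with
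\[
h^0(I_0)=\Sigma_j(h^0)=\Sigma_j(h)=S(j).
\]
By (C), $j$ is not the size of an initial union. Hence the $j$-th and $(j+1)$-th smallest entries of $h$ have a common value $u$. Let $p=\#\{i:h_i<u\}$ and $q=\#\{i:h_i\le u\}$, so that $p<j<q$.

On $[p,q]$ the function $i\mapsto\Sigma_i(h)-S(i)$ is concave and nonnegative, and it vanishes at $j$. So it vanishes throughout. Therefore $\nu_{p+1}=\dots=\nu_q=u$, and each list is constant in these positions. The constant is bad at $0$ and at $\infty$, because $j$ is critical. By (C), $\theta_0(p)=\theta_\infty(p)=0$. So the critical numbers in $[p,q]$ are those of parity opposite to $p$, and none of them is the size of an initial union. Writing $b_i=a_i-u/2$, we conclude that
\begin{equation}\label{eq:nofix}
j\not\equiv p\pmod2,\qquad b_i\ne0\ \text{ whenever }\pi(i)=i .
\end{equation}

For a permutation $\rho$, let $\Phi(\rho)=\sum_i\max\{0,-b_i-b_{\rho(i)}\}$. Then
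\[
\Phi(\pi)=ju-\Sigma_j(h)=\sum_{i\in I_0}(u-h_i^0)\le\sum_i\max\{0,u-h_i^0\}\le\Phi(\rho).
\]
Thus $\pi$ minimizes $\Phi$. Taking $\rho=\pi$, we see that $I_0$ contains every $i$ with $h_i^0<u$ and no $i$ with $h^0_i>u$. Moreover, there are no indices $i,i'$ with
\begin{equation}\label{eq:swap}
b_i<b_{i'},\qquad b_{\pi(i)}<b_{\pi(i')},\qquad h_i<u<h_{i'},
\end{equation}
since exchanging the images of $i$ and $i'$ would decrease $\Phi$. In particular, $b$ has the same sign at all the fixed indices.

Suppose that this sign is positive, or that there is no fixed index. Then $p$ is even, so $j$ is odd by \eqref{eq:nofix}. As $I_0$ is balanced, $r$ is odd and $\mu\in I_0$. Hence $b_\mu\le0$, and there is a fixed index $i'$. Since \eqref{eq:swap} is excluded, $b_i<0$ implies $b_{\pi(i)}>0$. At most $(r-1)/2$ entries of $b$ are positive. So at most $(r-1)/2$ are negative, and $b_\mu=0$. The indices with $b_i\le0$ are a majority, and none of them is fixed. Two of them therefore form a cycle, and $b$ vanishes on that cycle.

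If the sign is negative, then $p\equiv r$, so $j\not\equiv r\pmod2$. Again $r$ is odd, and now $\mu\notin I_0$ and $b_\mu\ge0$. The same argument with $-b$ gives the same conclusion.

We have found a cycle of two indices on which $a_i=a_\mu=u/2$, and $\nu_{p+1}=\nu_{p+2}=u$. So the contraction is defined. Its functions $S'$ and $\theta'_x$ agree with $S$ and $\theta_x$ on $[0,q-2]$. For $i\ge p$ they satisfy $S'(i)=S(i+2)-2u$ and $\theta_x'(i)=\theta_x(i+2)$. Deleting the cycle from the arrangement therefore preserves (C). \qed

\subsection{Proof of Theorem \ref{thm:alt}: sufficiency of the conditions}\label{ss4}

In this subsection $\pi(i)=r+1-i$, so the unions of cycles are the balanced sets.

\begin{lemma}\label{lem:nested}
Let $D$ be a list with $r$ entries at a free or special point. Let integers $y(c)$ satisfy $y(I)\ge\Sigma_{\#I}(D)$ for all balanced $I$, with equality if $\#I=r$. At a special point assume also that $y(c)\equiv e_x\#c\pmod2$. Then $D$ has a $\pi$-pattern with weights $y$.
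\end{lemma}

\begin{proof}
The case $r\le2$ is immediate, so let $r\ge3$ and $D=(\gamma_1\le\dots\le\gamma_r)$. Let $Y$ consist of $\#c$ copies of $y(c)/\#c$ for each cycle $c$. By convexity of $j\mapsto\Sigma_j(D)$, the inequalities are equivalent to $Y\prec D$. Let $u=y(c_1)/2$, and let $Y'$ be $Y$ without two copies of $u$. By induction it suffices to find a list $D'$ that interlaces $D$ and satisfies $Y'\prec D'$.

Choose $j$ with $\gamma_j+\gamma_{j+1}\le2u\le\gamma_{j+1}+\gamma_{j+2}$. Put
\[
z=\gamma_j+\gamma_{j+1}+\gamma_{j+2}-2u,\qquad C=(\gamma_1,\dots,\gamma_{j-1},z,\gamma_{j+3},\dots,\gamma_r).
\]
Then $\gamma_i\le C_i\le\gamma_{i+2}$ for all $i$, which is the interlacing condition here. The sum $\Sigma_i(C)$ equals $\Sigma_i(D)$ for $i<j$, and $\Sigma_{i+2}(D)-2u$ for $i\ge j$. Both numbers are at most $\Sigma_i(Y')$, so $Y'\prec C$. At a free point take $D'=C$.

At a special point we must restore the even multiplicities. Put $P=\theta_x(j-1)$ and $Q=\theta_x(j+2)$, computed for $D$. If $P=1$, then $b=\gamma_{j-1}=\gamma_j$ is bad. If $Q=1$, then $b'=\gamma_{j+2}=\gamma_{j+3}$ is bad. By \eqref{eq:theta}, $z$ is bad exactly when $P\ne Q$. Define $D'$ from $C$ by the replacement
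\[
\begin{array}{ll}
(b,z)\to(b+1,z-1)&\text{if }P=1,\ Q=0,\ z>b,\\
(z,b')\to(z+1,b'-1)&\text{if }P=0,\ Q=1,\ z<b',\\
(b,z,b')\to(b+1,z,b'-1)&\text{if }P=Q=1\text{ (then }b<z<b'),
\end{array}
\]
and put $D'=C$ otherwise. Then $D'$ is nondecreasing, and its bad entries have even multiplicity.

If $P=1$ and $\gamma_{j+1}=b$, then $\theta_x(j+1)=1$, which forces $\gamma_{j+2}=b=z$. So $\gamma_{j+1}\ge b+1$ whenever $b$ is raised. Symmetrically, $\gamma_{j+1}\le b'-1$ whenever $b'$ is lowered. Hence $D'$ interlaces $D$.

Finally, $\Sigma_i(D')$ differs from $\Sigma_i(C)$ only by $+1$, and only at positions with $C_i<C_{i+1}$ and $\Sigma_i(C)\not\equiv ie_x\pmod2$. Suppose that $\Sigma_i(Y')=\Sigma_i(C)$ at such a position. With $Y'$ sorted, $Y'\prec C$ gives $Y'_i\le C_i<C_{i+1}\le Y'_{i+1}$. The first $i$ entries of $Y'$ then come from whole cycles, so $\Sigma_i(Y')\equiv ie_x$, a contradiction. Thus $Y'\prec D'$.
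\end{proof}

A set function $g$ is \emph{supermodular} if $g(I)+g(J)\le g(I\cup J)+g(I\cap J)$. When $g(\emptyset)=0$, a \emph{base} of $g$ is a vector $\eta$ with $\eta(I)\ge g(I)$ for all $I$, with equality for the whole set. We use the following theorem of Edmonds (see \cite[Chapters 44 and 46]{Sch}): an integer base of a sum of integer-valued supermodular functions, each vanishing on $\emptyset$, is a sum of integer bases of the summands.

Assume \eqref{eq:strict}. We work with sets of cycles, identified with balanced sets $I$, and write $j=\#I$ for the number of indices. For one point $x$ in each pair of free points of $\Lambda$, put $g_x(I)=\Sigma_j(D_x)$. This function is supermodular by convexity. For $x=0,\infty$, put
\[
g_x(I)=\psi_x(j)=\tfrac12\bigl(\Sigma_j(D_x)+\theta_x(j)-je_x\bigr),
\]
an integer by \eqref{eq:theta}. The function $\theta_x$ never equals $1$ at two consecutive arguments. So the integer $\psi_x(j)+\psi_x(j+3)-\psi_x(j+1)-\psi_x(j+2)$ is at least $-\frac12$, and hence nonnegative. Adding two consecutive inequalities of this form gives $\psi_x(j)+\psi_x(j+4)\ge2\psi_x(j+2)$. Since $\pi$ has at most one fixed index, these inequalities imply that $g_x$ is supermodular.

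The numbers $\eta(c)=a(c)-\frac12(e_0+e_\infty)\#c$ are integers, because $e_0+e_\infty\equiv d\pmod2$. Moreover
\[
\eta(I)-\sum_xg_x(I)=\tfrac12\bigl(2a(I)-S(j)-\theta_0(j)-\theta_\infty(j)\bigr).
\]
By \eqref{eq:strict} this integer is at least $-\frac12$, hence nonnegative, and it vanishes for $j=r$. So $\eta=\sum_x\eta_x$, where $\eta_x$ is an integer base of $g_x$. Put $y_x=y_{-x}=\eta_x$ at the free points, and $y_x(c)=2\eta_x(c)+e_x\#c$ at the special ones. These weights satisfy the hypotheses of Lemma \ref{lem:nested}, and $\sum_{x\in\Lambda}y_x(c)=2a(c)$. Lemmas \ref{lem:pattern}(ii) and \ref{lem:glue} give the matrix $E$ of Theorem \ref{thm:reform}.

It remains to undo a contraction. Let $E'$ realize the data obtained by deleting positions $j,j+1$, and let $\alpha=\prod_{x\ne\infty}(s-x)^{\nu_{x,j}}$. Insert $\sm{0&\alpha\\ \varepsilon\alpha^*&0}$ as a direct summand on the two deleted indices. Its list is $(\nu_{x,j},\nu_{x,j})$ at every point of $\Lambda$; at infinity this holds because $2a_\mu-\deg\alpha=\nu_{\infty,j}$. The resulting matrix realizes the original data. \qed

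\subsection{Proof of Theorem \ref{thm:hard}}\label{ss5}

In case (S), a certificate consists of $\pi$, the patterns, and the decomposition of $z$ into vectors $\tau_{c,c'}$ from Subsection \ref{ss2}. The decomposition implies \eqref{eq:main}. By Remark \ref{rem:finite} the certificate has polynomial size, so the problem is in NP.

For hardness we use the NP-complete problem \emph{exact cover by 3-sets} \cite{GJ}: given $\ell$ triples in a set of $3q$ elements, do $q$ of them cover the set? Repeating a triple if necessary, we assume that $\ell$ is even. We first restate the question in terms of Hamming distance, in the spirit of \cite{FL}. Consider the following words in $\{0,1\}^\ell$, each with a radius:
\begin{itemize}
\item the zero word, with radius $q$, and the all-ones word, with radius $\ell-q$;
\item for each element, the indicator $p$ of the triples that contain it, with radius $q+|p|-2$.
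\end{itemize}
A word $b$ lies within all the radii if and only if it selects $q$ triples that cover the set. The cover is then exact, and every distance equals the corresponding radius. So we may assume that the radii lie in $[0,\ell]$. Repeating a word if necessary, we number the words $p^0,\dots,p^h$ with $h\ge2$ even. Their radii satisfy $\rho_j+|p^j|\equiv q\pmod2$.

\emph{The data.} Let $r=2h+2$. The eigenvalues are $x=1,\dots,\ell$, and $D_\infty$ consists of zeros. The list $D_x$ consists of the numbers
\[
\beta_{x,j},\ \beta_{x,j}+1\quad(0\le j\le h),\qquad\text{where }\ \beta_{x,j}\in\{2j,2j+1\},\quad\beta_{x,j}\equiv j+p^j_x\pmod2 .
\]
Then $|D_x|$ is odd, $S(r)$ is even, and $\Sigma_{2j+1}(D_x)\equiv p_x^j\pmod 2$. The numbers $Y_j=S(2j+1)+\rho_j$ lie in $[0,S(r)]$ and have the parity of $q$. With $T=4S(r)$, define
\begin{gather*}
a_{h+1}=\tfrac12Y_0,\qquad a_{h+2}=\tfrac12(S(r)-Y_h),\\
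a_j=a_{h+1}-(h+1-j)T,\qquad a_{r+1-j}=\tfrac12(Y_j-Y_{j-1})-a_j\qquad(1\le j\le h).
\end{gather*}
These numbers differ by integers. They are nondecreasing, by the choice of $T$ and because $Y_0\le2\ell\le S(r)-Y_h$. Also $a_j+a_{r-j}<0$ for $1\le j\le h$. Put $d=2a_r$ and $k_i=a_r-a_i$. All these data have polynomial size in unary. The sets
\[
I_j=\{1,\dots,j\}\cup\{h+1\}\cup\{r+1-j,\dots,r\},\qquad 0\le j\le h,
\]
satisfy $2a(I_j)=Y_j$.

\emph{A matrix gives a cover.} Let $E$ be as in Theorem \ref{thm:reform}, in any of the cases (S), (R), (H). It is polynomial, with $\deg E_{ij}\le a_i+a_j$. So $E_{ij}=0$ when $i\le h$ and $i+j\le r$. The elimination in Lemma \ref{lem:bruhat} then gives $\pi(j)=r+1-j$ for $j\le h$. The indices $h+1$ and $h+2$ are fixed, since otherwise $\det E$ would have even order at the eigenvalues. Thus each $I_j$ is an ideal.

Let $b_x$ be the parity of the order of $m_{h+1}$ at $x$. By Lemma \ref{lem:bruhat}, the order of $\det E[I_j,I_j]$ at $x$ has parity $b_x$. It is at least $\Sigma_{2j+1}(D_x)$, and therefore strictly greater if $b_x\ne p_x^j$. By \eqref{eq:deg}, the distance from $b$ to $p^j$ is at most $Y_j-S(2j+1)=\rho_j$. So $b$ is a cover.

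\emph{A cover gives a matrix.} Let $b$ be a cover, and take the same $\pi$. At the eigenvalue $x$, let $\lambda_j$ be the one of $\beta_{x,j},\beta_{x,j}+1$ that has the parity of $b_x+j$, and let $\lambda_j'$ be the other. For the cycle $\{j,r+1-j\}$ delete $\lambda'_{j-1}$ and $\lambda_j$, which have equal parity. Then delete $\lambda_0$ for $\{h+1\}$, and $\lambda_h'$ for $\{h+2\}$. This is a $\pi$-pattern, and $y_x(I_j)-\Sigma_{2j+1}(D_x)$ is $1$ if $b_x\ne p^j_x$ and $0$ otherwise. At $\infty$ delete zeros. The distances equal the radii, so $\sum_xy_x(I_j)=Y_j$ for all $j$. Hence $\sum_xy_x(c)=2a(c)$ for every cycle.

In (R) and (H), give opposite signs to entries that are deleted together. Define the signs of the two fixed indices by \eqref{eq:coh}, which is possible because their total weights have the parity of $d$. Theorem \ref{thm:main} now gives the matrix. \qed

\section{Results for rational matrices}\label{sec:rat}

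Let a structured rational matrix have invariant rational functions $\epsilon_i/\psi_i$ and invariant orders at infinity $q_1\le\dots\le q_r$. Take $d=0$. Its list at a finite point consists of the orders of the $\epsilon_i/\psi_i$, and its list at infinity is $(q_1,\dots,q_r)$. Signs are attached at the real points as before. Thus
\[
a_i=-k_i,\qquad\nu_i=\deg\epsilon_i-\deg\psi_i+q_i ,
\]
and the only change in the spectral data is that negative entries are allowed.

\begin{theorem}
With these conventions, Theorems \ref{thm:main}, \ref{thm:alt} and \ref{thm:skew} characterize the existence of a structured rational matrix with prescribed invariant rational functions, invariant orders at infinity and column space, and with prescribed signs in {\rm(R)} and {\rm(H)}. Theorem \ref{thm:four} does the same when the four sequences of minimal indices are prescribed.
\end{theorem}

\begin{proof}
Section \ref{sec:fact}, Theorem \ref{thm:BDMR} and Lemma \ref{lem:nested} apply to lists of arbitrary integers. The proofs of the four theorems use that the lists vanish outside $\Lambda$. They do not use that the entries are nonnegative, which was needed only for the numerical bounds in Remark \ref{rem:finite}. The pairing of the exponents of a skew-symmetric rational matrix follows from the polynomial case by clearing denominators.
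\end{proof}

By Remark \ref{rem:mobius}, this includes the complex rational matrices that are Hermitian on the imaginary axis or on the unit circle.

\section{Conclusions and open problems}\label{sec:concl}

We have determined how the minimal indices of the column space of a structured matrix are related to its other invariants, for each of the structures named in \cite[Section 7]{BDMR}. The majorization found there survives for skew-symmetric matrices. It needs a parity correction for $T$-alternating and $T$-palindromic matrices. For symmetric and Hermitian matrices it gives way to an NP-hard condition.

Over $\RR$ we have treated only symmetric matrices. Real skew-symmetric, $T$-alternating and $T$-palindromic matrices are not covered, and neither is characteristic $2$, where \eqref{eq:pert} fails. The instances in Theorem \ref{thm:hard} have long Jordan chains, and we do not know the complexity of the symmetric problem when all the eigenvalues are semisimple.

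\appendix
\section{An interlacing lemma}\label{app}

We work at a fixed point and write $\varepsilon$ for $\varepsilon_x$.

\begin{lemma}\label{lem:border}
Let $G'$ be a local matrix with list $C$, and let $D$ be a list with one more entry. There is a local matrix $G=\sm{G'&b\\ \varepsilon b^*&c}$ with list $D$ if and only if
\begin{equation}\label{eq:low}
C_{\le j}\trianglelefteq D_{\le j}\quad\text{for all }j .
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta_j=\#D_{\le j}-\#C_{\le j}$. At a free point, \eqref{eq:low} says that $D_i\le C_i\le D_{i+2}$ for the sorted lists, a missing entry being $+\infty$. After multiplication by a power of $t$, the assertion is the S\'a--Thompson theorem for adding one row and one column \cite{Sa,Th}. Assume from now on that the point is not free.

\emph{Necessity.} Let $G_{\le j}$ denote the sum of the blocks with exponent at most $j$ in a Jordan splitting of $G$. Since $G'$ is a restriction of $G$, we have $G'_{\le j}=P^*G_{\le j}P+Z$, with $P$ over $\OO$ and $Z\equiv0\pmod{t^{j+1}}$. By \eqref{eq:pert}, $G'_{\le j}$ is congruent to $P^*G_{\le j}P$. So, over the field of Laurent series, it is an orthogonal summand of $G_{\le j}$. The complement has size $\delta_j$, and hence $\|w(D_{\le j})-w(C_{\le j})\|\le\delta_j$.

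In the other direction, $G=(G'\oplus0)+uv^*+\varepsilon vu^*$, where $u=\sm{b\\c/2}$ and $v$ is the last unit vector. The last two terms are a pull-back of $H=\sm{0&1\\ \varepsilon&0}$. The same argument shows that $G_{\le j}$ is an orthogonal summand of $G'_{\le j}\oplus H$ over the Laurent series. Since $H$ has $w=0$, we get $\|w(D_{\le j})-w(C_{\le j})\|\le2-\delta_j$.

\emph{Sufficiency.} Lists determine congruence classes. So it is enough to find a lattice $L$ with list $D$ that decomposes, as a module, as $L'\oplus\OO f$, where $L'$ has list $C$. We use induction on $\#C$ and, for fixed $\#C$, on $\min C-\min D$. This difference is nonnegative by \eqref{eq:low}. The case $\#C=0$ is trivial.

Suppose that $C$ and $D$ have a common entry, with the same sign at a real point. Delete it from both, or delete two copies if it is bad. This preserves \eqref{eq:low}. Apply the induction hypothesis and restore the deleted block as an orthogonal summand.

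So assume that there is no common entry, and let $\alpha=\min D$. Then $\alpha$ does not occur in $C$. At a real point it could occur only with the sign opposite to that of all its occurrences in $D$, and this would violate \eqref{eq:low} for $j=\alpha$. Hence $\alpha$ occurs $\delta_\alpha\in\{1,2\}$ times in $D$.

\emph{Case $\delta_\alpha=2$.} The two entries $\alpha$ have $w=0$. Let $B$ be the rest of $D$. Then \eqref{eq:low} gives $B_{\le j}\trianglelefteq C_{\le j}$ for all $j$. By induction there is a matrix $\sm{G_1&b\\ \varepsilon b^*&c}$ with list $C$, where $G_1$ has list $B$. Its entries lie in $t^{\alpha+1}\OO$. Border it as follows:
\[
\begin{bmatrix}G_1&b&0\\ \varepsilon b^*&c&t^\alpha\\0&\varepsilon(t^\alpha)^*&0\end{bmatrix}.
\]
The trailing $2\times2$ block has list $(\alpha,\alpha)$ with $w=0$, and it splits off over $\OO$. The $(1,1)$ entry of its inverse is zero, so its Schur complement is $G_1$. The bordered matrix therefore has list $D$.

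\emph{Case $\delta_\alpha=1$.} We claim that $\alpha+1$ occurs in neither list. At a special point $\alpha$ is good and $\alpha+1$ is bad, so $\delta_{\alpha+1}$ is odd and equals $1$. At the other points, $w(D_{\le\alpha+1})-w(C_{\le\alpha+1})$ is nonzero in the coordinate of the parity of $\alpha$. So again $\delta_{\alpha+1}=1$, and the other coordinate vanishes. In all cases the entries $\alpha+1$ of $C$ and $D$ agree in number and in signs. There is no common entry, so the claim follows.

Let $\widetilde D$ be $D$ with $\alpha$ replaced by $\alpha+2$, keeping the sign. Then \eqref{eq:low} holds for $C$ and $\widetilde D$, and $\min\widetilde D=\alpha+2$. By induction, a lattice $\widetilde L$ with list $\widetilde D$ has a module summand $L'$ with list $C$.

Consider the vectors $f\in\widetilde L$ on which the form takes a value of order exactly $\alpha+2$, with the sign of the entry $\alpha$ if the point is real. Their classes form a nonempty open subset of $\widetilde L/t\widetilde L$, in the Euclidean topology at a real point and in the Zariski topology otherwise. So one of them lies outside the hyperplane defined by $L'$, and $\widetilde L=L'\oplus\OO f$. Since $\alpha+2=\min\widetilde D$, we also have an orthogonal splitting $\widetilde L=L_1\perp\OO f$. The list of $L_1$ is $D$ without $\alpha$. Then
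\[
L=L'\oplus\OO t^{-1}f=L_1\perp\OO t^{-1}f
\]
has list $D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
(a) The first entry of $G$ is nonzero and has Schur complement $G'$ if and only if the trailing block of $G^{-1}$ is $(G')^{-1}$. Inversion negates the entries of a list and keeps the attached signs. Now apply Lemma \ref{lem:border}.

(b) Choose an integer $\omega$ greater than all the entries of $D$ and $D'$, and good if the point is special. By \eqref{eq:pert}, changing a diagonal entry from $0$ to $t^\omega$, or back, preserves the property of having list $D$. So the required matrix exists if and only if $t^\omega\oplus G'$ can be bordered to a matrix with list $D$.

By Lemma \ref{lem:border}, this requires $D'_{\le j}\trianglelefteq D_{\le j}$ for all $j<\omega$. The case $j=\omega-1$ says that $w(D')=w(D)$, and the conditions for $j\ge\omega$ then hold automatically. Interlacing also includes $w(D')=w(D)$. Given this equality, passing to the complementary sublists replaces $\delta$ by $2-\delta$ and negates the difference of the vectors $w$. The conditions are therefore equivalent to $D'$ interlacing $D$.
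\end{proof}

\end{document}
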